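\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}

\declaretheorem[name=Definition]{definition}
\declaretheorem[name=Theorem,sibling=definition]{theorem}
\declaretheorem[name=Lemma,sibling=definition]{lemma}
\declaretheorem[name=Corollary,sibling=definition]{corollary}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Layer}[2]{#1\triangleleft #2}
\newcommand{\xx}{\overline{x}}
\setlist{itemsep=1pt,topsep=3pt}

\title{Layered List Labeling without Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
List-labeling algorithms keep a dynamic set sorted in an array while moving few
elements. Bender, Conway, Farach-Colton, Koml\'os, and Kuszmaul (PODS 2024) proved
that such algorithms can be combined as black boxes, so that a single algorithm
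inherits an adaptive bound, an expected bound, and a worst-case bound from three
different sources. Their construction parks insertions in buffers and absorbs them
through checkpointed rebuilds, whose side effects and duration must then be
controlled.

We give a short proof of their theorem that uses neither buffers nor rebuilds. It
consists of two observations about sorted arrays and one potential function: the
number of elements that are not where a simulated algorithm would put them.
\end{abstract}

\section{Introduction}

How many elements must be moved to keep an array sorted under insertions and
deletions, if a constant fraction of the array may be left empty? This is the
\defn{list-labeling problem}~\cite{IKR}. Its solutions are known in the database
literature as packed-memory arrays.

\begin{definition}
A \defn{list-labeling algorithm} of \defn{capacity} $n$ maintains at most $n$
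elements, in increasing order, in an array of $(1+\Theta(1))n$ \defn{slots}. Each
operation inserts or deletes the element of a specified rank. The \defn{cost} of an
operation is the number of element moves it makes.
\end{definition}

\paragraph{Three kinds of guarantee.}
Itai, Konheim, and Rodeh~\cite{IKR} achieved amortized cost $O(\log^2 n)$. Later
algorithms improve on this in different senses.
\begin{enumerate}
\item \textbf{Worst-case bounds.} Cost $O(\log^2 n)$ can be guaranteed for every
single operation~\cite{Willard}.
\item \textbf{Adaptive bounds.} The amortized cost can be lowered on structured
workloads~\cite{BH}, or with the help of predicted ranks~\cite{MMNS}.
\item \textbf{Expected bounds.} Randomization gives expected cost
$O(\log^{3/2} n)$~\cite{Barrier}, and amortized expected cost
$O(\log n\operatorname{polyloglog} n)$~\cite{SeeSaw}.
\end{enumerate}

Bender, Conway, Farach-Colton, Koml\'os, and Kuszmaul~\cite{Layered} showed that
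one need not choose among these. Their main theorem embeds a \emph{fast} algorithm
$F$ in a \emph{reliable} algorithm $R$. Following them, we call an expected cost
$O(C)$ \defn{lightly amortized} if every $T$ consecutive operations have total
expected cost $O(TC+n)$.

\begin{restatable}[\cite{Layered}]{theorem}{thmtwo}\label{thm:two}
Let $R$ be a list-labeling algorithm with lightly amortized expected cost $O(E_R)$
and worst-case cost $O(W_R)$. Let $F$ be a list-labeling algorithm with amortized
expected cost $O(G_F(\xx))$ on each input $\xx$. From these one can build a
list-labeling algorithm $\Layer{F}{R}$ with the following guarantees.
\begin{itemize}
\item \textbf{Worst-case cost.} Every operation costs $O(W_R)$.
\item \textbf{Good-case cost.} The amortized expected cost on every input $\xx$ is
$O(G_F(\xx))$. If $G_F$ does not depend on $\xx$ and the bound for $F$ is lightly
amortized, then this bound is lightly amortized too.
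\item \textbf{General cost.} The lightly amortized expected cost on every input is
$O(E_R)$.
\end{itemize}
\end{restatable}

Two applications of the theorem combine all three kinds of guarantee.

\begin{restatable}[\cite{Layered}]{theorem}{thmthree}\label{thm:three}
Let $X$ have amortized expected cost at most $A(\xx)$ on each input $\xx$, let $Y$
have expected cost at most $B$ per operation, and let $Z$ have worst-case cost at
most $C$. Then $\Layer{X}{(\Layer{Y}{Z})}$ has worst-case cost $O(C)$ and amortized
expected cost $O(A(\xx))$, and its expected average cost over any input of length
$\Omega(n)$ is $O(B)$.
\end{restatable}

This paper proves both theorems from scratch, with a simpler embedding. To our
knowledge, the proof in~\cite{Layered} is the only earlier one. That proof
establishes the good-case bound for inputs of length $\Omega(n)$. The one here
covers every length.

\paragraph{Technical overview.}
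As in~\cite{Layered}, we run $F$ only in simulation, and we let $R$ maintain a row
of \emph{cells} in which the real elements sit. Call an element \emph{settled} if
it is in the $i$th cell and $F$ has it in slot $i$, and \emph{misplaced} otherwise.

In~\cite{Layered}, an insertion that cannot be completed at once goes into an extra
buffer cell that $F$ does not see. Buffered elements obstruct later moves (the
\emph{deadweight problem}) and threaten to fill the buffer (the \emph{imbalance
problem}). These effects are controlled by rebuilding toward frozen checkpoints, in
two passes per interval, and by an induction on the length of a rebuild that uses
the $\Omega(\log n)$ lower bound of~\cite{BKS}.

We instead keep exactly as many cells as $F$ has slots, and allow the cells to be
renumbered. Two observations then suffice.
\begin{itemize}
\item If any element is misplaced, then some misplaced element can be settled in a
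single move. We call this a \emph{repair}.
\item There is always an empty cell between the two settled elements nearest to a
new element, because $F$ has found room for it there. One deletion and one
insertion in $R$ bring that cell to where it is needed. \emph{The only elements
that this renumbers were misplaced already.}
\end{itemize}
So each operation makes up to $E_R$ repairs, and calls $R$ only if misplaced
elements remain. An element becomes misplaced only when $F$ moves or inserts it, so
the cost of $F$ pays for the repairs. Each call to $R$ follows $E_R$ repairs, so the
repairs pay for $R$.

\paragraph{Ideas taken from earlier work.}
Besides the theorems and the notion of light amortization, we take
from~\cite{Layered} the simulation of $F$, the treatment of empty and occupied
cells alike as elements of $R$, the charging of each call to $R$ to a fixed amount
of catch-up work, and the principle that no decision may depend on the random bits
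of $R$. The order in which we make repairs is the folklore way to rearrange a sorted
array in place. Gradually approaching a simulated solution is also an established
way to obtain worst-case recourse in other problems, such as matching~\cite{SS} and
set cover~\cite{SU}. What is new here is the second observation above
(Lemma~\ref{lem:shift}), which makes buffers and checkpoints unnecessary.

\section{Preliminaries}

An \defn{input} $\xx$ is a sequence of operations applied to an initially empty
set. It is chosen independently of the algorithm's random bits. An \defn{interval}
is a run of consecutive operations, and a \defn{prefix} is an interval that starts
with the first operation. The \defn{amortized expected cost} on $\xx$ is $O(C)$ if
every prefix $I$ has expected cost $O(|I|C)$. It is \defn{lightly amortized} if
every interval $I$ has expected cost $O(|I|C+n)$.

As in~\cite{Layered}, only element moves are charged, and computation is free.
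Writing a newly inserted element counts as one move. (Footnote~\ref{fn:free} covers
the convention in which it does not.) We may assume that $E_R$ and $W_R$ are
integers with $1\le E_R\le W_R$, since a worst-case bound is also a lightly
amortized one.

A \defn{layout} of an ordered set $S$ is a strictly increasing map from $S$ to
$\{1,\dots,m\}$, where $m$ is fixed below.

\section{The Embedding}

Let $F$ have capacity $n$ and $m=(1+\varepsilon)n$ slots, for a constant
$0<\varepsilon\le 1$. We run $R$ with capacity $m$ on $(1+\varepsilon)m\le
(1+3\varepsilon)n$ slots, and this is the array of $\Layer{F}{R}$. (Any instance of
$R$ with capacity at least $m$ and $O(n)$ slots would serve.) The bounds $E_R$ and
$W_R$ refer to this instance. The two algorithms use independent random bits.

\paragraph{Cells.}
The items stored by $R$ are $m$ \defn{cells}, each of which is empty or holds one
real element. When $R$ moves a cell, its contents travel with it, at a cost of at
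most one real move. We begin by inserting $m$ empty cells into $R$, which is free.
\emph{Cell $i$ always means the cell whose current rank in $R$ is $i$.}

For a stored element $y$, let $p(y)$ be the number of its cell. Since $R$ keeps the
cells in order, the array is sorted exactly when $p$ is a layout.

\paragraph{Settled and misplaced elements.}
We simulate $F$ on the unaltered input, and write $f$ for its current layout. A
stored element $y$ is \defn{settled} if $p(y)=f(y)$, and \defn{misplaced}
otherwise. The embedding uses two primitives, both shown in
Figure~\ref{fig:example}.

\paragraph{Repairs.}
Suppose that some element is misplaced. Let $y$ be the largest stored element with
$p(y)<f(y)$ or, if there is none, the smallest with $p(y)>f(y)$. A \defn{repair}
moves $y$ into cell $f(y)$. It costs one move and does not involve $R$.

\paragraph{Shifts.}
Suppose that $x$ has been inserted into $F$ but is not yet stored. Let $a$ be the
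largest settled element below $x$, and $b$ the smallest settled element above $x$.
If either is missing, use a sentinel, with $p(a)=f(a)=0$ or $p(b)=f(b)=m+1$. A
\defn{shift} performs two operations on $R$. It deletes the first empty cell
strictly between cells $p(a)$ and $p(b)$. It then inserts an empty cell directly
after the cell of the stored predecessor of $x$, or at the front if $x$ has no
predecessor.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c|c|c|c|c|c|}
 & 1&2&3&4&5&6&7&8&9\\ \hline
$f$, after $F$ inserts $25$ & 10& &20&25& &30&40& &50\\ \hline\hline
$p$, at the start & \textbf{10}&20&30&40& & & & &\textbf{50}\\ \hline
$p$, after one repair & \textbf{10}&20&30& & & &\textbf{40}& &\textbf{50}\\ \hline
$p$, after a shift and a write & \textbf{10}&20&25&30& & &\textbf{40}& &\textbf{50}\\ \hline
\end{tabular}
\caption{Inserting $x=25$ with a quota of one repair. Settled elements are bold.
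The shift has $a=10$ and $b=40$. It deletes cell $4$ and inserts a cell after that
of $20$. Only the misplaced element $30$ is renumbered.}
\label{fig:example}
\end{figure}

\paragraph{Insertions and deletions.}
An operation is \defn{early} if fewer than $n$ repairs were made before it began,
and \defn{late} otherwise. Its \defn{quota} is $W_R$ if it is early and $E_R$ if it
is late. (The early quota is there only for short inputs. For inputs of length
$\Omega(n)$, one could use $E_R$ throughout.) An operation on an element $x$ has
three steps.
\begin{enumerate}
\item Perform the operation in the simulation, updating $f$. If it is a deletion,
erase $x$ from its cell.
\item Make repairs until no stored element is misplaced or the quota is used up.
\item If the operation is an insertion, store $x$ in one of two ways.
  \begin{itemize}
  \item \defn{Fast:} if no stored element is misplaced, write $x$ into cell $f(x)$.
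  \item \defn{Slow:} otherwise, perform a shift and write $x$ into the new cell.
  \end{itemize}
\end{enumerate}

\section{Proof of Theorems~\ref{thm:two} and~\ref{thm:three}}

We first check that $p$ remains a layout. Step~1 preserves this, and a fast
insertion ends with $p=f$. The next two lemmas deal with repairs and shifts, in each
case assuming that $p$ is a layout beforehand.

\begin{lemma}\label{lem:repair}
A repair moves its element into an empty cell, and $p$ remains a layout.
\end{lemma}
\begin{proof}
Suppose that $y$ is the largest stored element with $p(y)<f(y)$. Every stored $z<y$
has $p(z)<p(y)<f(y)$. By the choice of $y$, every stored $z>y$ has
$p(z)\ge f(z)>f(y)$. So cell $f(y)$ lies strictly after all smaller elements and
strictly before all larger ones. The other case is the mirror image.
\end{proof}

\begin{lemma}\label{lem:shift}
The empty cell needed by a shift exists, and every settled element remains settled
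after the shift. Once $x$ is written, $p$ is again a layout.
\end{lemma}
\begin{proof}
Let $j$ be the number of stored elements strictly between $a$ and $b$. The layout
$f$ places these elements and $x$ strictly between $f(a)=p(a)$ and $f(b)=p(b)$. So
at least $j+1$ cells lie strictly between $p(a)$ and $p(b)$, and only $j$ of them
are occupied.

The deleted cell and the inserted cell both lie between the cells of $a$ and $b$.
Hence every element $y\le a$ or $y\ge b$ has as many cells before it as it had
before the shift, and keeps its value $p(y)$. By the choice of $a$ and $b$, this
includes all settled elements. Finally, there are again $m$ cells, the stored
elements have kept their order, and $x$ is written directly after its predecessor
(or first, if it has none).
\end{proof}

To use the expected bound for $R$, we need its input to be independent of its random
bits.

\begin{lemma}\label{lem:oblivious}
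The input $\xx$ and the random bits of $F$ determine all the repairs, which
operations are early, which insertions are slow, and the entire input of $R$.
\end{lemma}
\begin{proof}
Each step reads only the current operation, $f$, $p$, and the number of repairs so
far. These determine the new $p$ and the ranks passed to $R$. The behavior of $R$
decides only which slot holds each cell, and no step bases a decision on that.
\end{proof}

For the next two lemmas, fix $\xx$ and the random bits of $F$. For an interval $I$,
let $r(I)$ be the number of repairs, $k(I)$ the number of insertions, and $c_F(I)$
the cost of the simulated $F$ during $I$. These are now fixed numbers, and
$k(I)\le\min\{|I|,c_F(I)\}$. We first charge the repairs to $F$, and then charge $R$
to the repairs.

\begin{lemma}\label{lem:count}
Every interval $I$ satisfies $r(I)\le c_F(I)+n$ and $r(I)\le |I|E_R+2n$. Every
prefix $I$ satisfies $r(I)\le c_F(I)$.
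\end{lemma}
\begin{proof}
Let $\Phi$ be the number of misplaced elements. Then $0\le\Phi\le n$, and initially
$\Phi=0$. Step~1 raises $\Phi$ by at most the number of stored elements that $F$
moves. Each repair lowers $\Phi$ by one. By Lemma~\ref{lem:shift}, Step~3 raises
$\Phi$ by at most one, for $x$ itself, and $F$ also pays one to write
$x$.\footnote{\label{fn:free}If first writes are free, take $E_R\ge2$. Only slow
insertions raise $\Phi$ in Step~3, and there are at most $r(I)/2$ of them, so the
two bounds involving $c_F$ lose a factor of $2$. The term $k(I)$ disappears from
Lemma~\ref{lem:cost}, and the theorems follow as before.}
Summing over $I$ shows that $r(I)$ is at most $c_F(I)$ plus the value of $\Phi$ at
the start of $I$. This proves the two bounds involving $c_F$.

A single operation makes at most $n$ repairs, since each one lowers $\Phi$. So the
early operations make fewer than $2n$ repairs in all. Each late operation makes at
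most $E_R$.
\end{proof}

\begin{lemma}\label{lem:cost}
In expectation over the random bits of $R$, the cost of $\Layer{F}{R}$ on an
interval $I$ is $O(r(I)+k(I)+n)$. If $I$ is a prefix, it is $O(r(I)+k(I))$.
\end{lemma}
\begin{proof}
Repairs and writes cost $r(I)+k(I)$. All other moves are made by $R$ during shifts.
Suppose that $I$ contains $s$ early slow insertions and $s'$ late slow insertions.
A slow insertion has used up its quota, so
\[
sW_R+s'E_R\le r(I).
\]
By the worst-case bound for $R$, the early shifts cost $O(sW_R)=O(r(I))$. If
$s'=0$, we are done. Otherwise, the late shifts form $2s'$ consecutive operations in
the input of $R$, which is a fixed sequence by Lemma~\ref{lem:oblivious}. By light
amortization, their expected cost is $O(s'E_R+n)=O(r(I)+n)$. Finally, a prefix that
contains a late operation has $r(I)\ge n$, which absorbs the additive term.
\end{proof}

\thmtwo*
\begin{proof}
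By Lemmas~\ref{lem:repair} and~\ref{lem:shift}, $\Layer{F}{R}$ is a valid
list-labeling algorithm. An operation consists of at most $W_R$ repairs, two
operations of $R$, and one write. This gives the worst-case cost.

Now substitute Lemma~\ref{lem:count} into Lemma~\ref{lem:cost}, use
$k(I)\le\min\{|I|,c_F(I)\}$, and average over the random bits of $F$. The expected
cost of $\Layer{F}{R}$ on $I$ is
\begin{align*}
&O(\E[c_F(I)]) &&\text{for every prefix } I,\\
&O(\E[c_F(I)]+n) &&\text{for every interval } I,\\
&O(|I|E_R+n) &&\text{for every interval } I.
\end{align*}
The first line gives the good-case cost, the second gives its lightly amortized
form, and the third gives the general cost.
\end{proof}

\thmthree*
\begin{proof}
Give $Y$ capacity equal to the number of slots of $X$, and $Z$ capacity equal to the
number of slots of $Y$. All of these are $\Theta(n)$. A bound on each operation is
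in particular lightly amortized. So Theorem~\ref{thm:two}, with $E_R=W_R=C$, shows
that $R'=\Layer{Y}{Z}$ has worst-case cost $O(C)$ and lightly amortized expected
cost $O(B)$.

Apply Theorem~\ref{thm:two} again to $X$ and $R'$, with $W_R=C$ and
$E_R=\min\{B,C\}$. The result has worst-case cost $O(C)$ and amortized expected cost
$O(A(\xx))$. On $T$ operations its expected cost is $O(TB+n)$, which is $O(TB)$ when
$T=\Omega(n)$.
\end{proof}

\paragraph{Removing the length condition.}
A small change makes the $O(B)$ bound in Theorem~\ref{thm:three} hold on every
prefix as well. Put $E=\min\{B,C\}$. Just after $R'$ has been loaded with empty
cells, its moves are still free. At that moment, let it make repairs until none of
its items is misplaced, and reset its repair count. The prefix bounds in
Lemmas~\ref{lem:count} and~\ref{lem:cost} use only that $\Phi$ and the repair count
start at zero. Together with the worst-case bound, they now show that the next $T$
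operations of $R'$ have expected cost $O(TE)$, for every $T$. Use the quota $E$
throughout in the outer embedding. Then $s$ shifts in a prefix $I$ have expected
cost $O(sE)=O(r(I))$, and $r(I)\le\min\{c_X(I),|I|E\}$, so both amortized bounds
hold on $I$.

\medskip
The applications in~\cite{Layered} follow by the same substitutions as there.

\begin{corollary}
If a list-labeling algorithm $X$ has amortized expected cost $A(\xx)$ on each input
$\xx$, then there is one with worst-case cost $O(\log^2 n)$ and amortized expected
cost $O(\min\{A(\xx),\log^{3/2}n\})$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:three} with the change just described. Take for $Y$ the
algorithm of~\cite{Barrier}, which has expected cost $O(\log^{3/2}n)$ per operation,
and for $Z$ the algorithm of~\cite{Willard}, which has worst-case cost
$O(\log^2 n)$.
\end{proof}

For example, the algorithm of Bender and Hu~\cite{BH} gives $A(\xx)=O(\log n)$ on
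their hammer-insert workloads. The algorithm of McCauley, Moseley, Niaparast, and
Singh~\cite{MMNS} gives $A(\xx)=O(\log^2\eta)$ on $n$ insertions whose final ranks
are predicted with error at most $\eta\ge2$.

\end{document}
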